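# Unit-weight merging of vector boson plus jet calculations at any order, without a merging scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an event generator that combines a parton shower with calculations of vector boson production at any number of jet multiplicities, each at any perturbative order. There is no merging scale, no resummation coefficient is needed, and all events have the same positive weight. To reach order $\alpha_s^M$, only the first $M$ trial emissions of the veto algorithm are modified, using signed Monte Carlo estimates of fixed-order cross sections. Under stated infrared regularity assumptions, we prove that every multiplicity attains its nominal accuracy. We also bound the effect of the loop corrections on any cross section, at finite coupling. Finally, we show how the asymptotic NLL or NNLL accuracy of a given shower can be retained. The results are analytic, and no implementation is presented.

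## 1 Introduction

The production of a W or Z boson, $V$, with jets is both a precision process and a background to many searches. A single event sample should therefore describe every jet multiplicity as accurately as the best calculation available for it. We say that a generator has *profile* $(k_0,k_1,\dots,k_M)$ if it is N$^{k_n}$LO accurate for inclusive $V+n$ jet observables.

Building on NLO matching [1,2] and on MENLOPS [3], Alioli, Hamilton and Re obtained the profile $(1,1,0)$ by joining two POWHEG samples at a restricted merging scale [4]. Later schemes extended NLO merging to more jets, keeping such a scale [5,6]. MiNLO′ [7] removed it for $(1,1,0)$, and GENEVA [8] and MiNNLO$_{\rm PS}$ [9] reach $(2,1,0)$. All three rely on analytic resummation. Frederix and Hamilton treated three multiplicities at NLO, combining a lower-order resummation with a numerically determined correction [10]. Unitarisation by subtraction has been taken as far as $(3,2,1,0)$, with signed weights [11].

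The work closest to ours corrects the shower's branching probabilities directly. The VINCIA authors have done this at tree level, at one loop, and at NNLO for colour-singlet decays [12,13]. Their weights are positive as long as the higher-order terms do not overcompensate the real emission. The ESME method guarantees positivity for NLO matching [14]. At higher orders, positive samples have been obtained by reweighting to a finite set of moments [15], pending a general fully differential method.

Matching can also damage the logarithmic accuracy of modern showers [16,17]. The double-real part of this problem has been treated for $e^+e^-$ collisions [18], and the full NNLO problem is described as open in Ref. [19].

Our first aim is to reach an arbitrary profile, fully differentially, with unit weights and with neither a merging scale nor resummation input (Result 1). This includes NLO accuracy for any number of jets. It also includes $(3,2,1,1,1,1,0)$, a set of orders at which W production has been calculated [20]. We know of no earlier method with these properties.

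Our second aim is to control what the loop corrections do to the resummation. We obtain a bound that holds for every cross section, at the physical coupling (Result 2).

Lastly, we consider showers that lack multi-leg matrix element corrections. We show how their NLL or NNLL accuracy, as defined by the limits used in Refs. [16,17], can be kept for a broad class of observables (Result 3).

Several ingredients are borrowed. The nesting of unitary emission steps comes from Refs. [4,12], and the decomposition in section 2.3 iterates projection-to-Born [21]. Deriving an emission rate from fixed-order cross sections underlies Refs. [8,13], and is done to all orders for individual distributions in Ref. [22]. Noisy acceptance probabilities are familiar from lattice field theory [23], and bounding a stochastic normalisation at the cost of higher orders is part of ESME. The new elements are the restriction to a fixed number of *trials*, the resulting algorithm for a general profile, and the proofs of its accuracy.

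Section 2 describes the method and its assumptions. Section 3 compares its predictions with those of fixed order and of the shower. We conclude in section 4.

## 2 Method

We first fix the notation, then construct a generator that is exact at tree level. We next specify the higher-order input, and finally combine the two.

Throughout, $\alpha$ is the strong coupling at a fixed hard scale. The limit $\alpha\to0$ is taken at fixed parton densities at that scale. The boson's invariant mass $m_V$ is bounded away from zero. The letter $c$ denotes positive constants independent of $\alpha$.

The profile satisfies
$$k_n\ge0,\qquad k_{n+1}\ge k_n-1,\qquad k_M=0. \tag{2.1}$$
This is no restriction, since an N$^j$LO calculation contains the N$^{j-1}$LO one with an extra jet. It follows that $n+k_n$ is non-decreasing and at most $M$. We set $k=\max_n k_n$.

### 2.1 Preliminaries

Let $\Phi_n$ denote the momenta of the leptons and of $n$ final-state partons. The flavour-summed tree-level cross section is $\alpha^nB_n\,d\Phi_n$. We use the evolution time $\tau=\ln(E_{\rm cm}/v)\ge0$, where $v$ is the ordering scale. The shower cutoff lies at $\tau_c\propto1/\alpha$.

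A *history* is a sequence $h_n=(y_0,\dots,y_n)$. Each $y_i$ consists of a time $\tau_i$, momenta $\Phi_i$, and labels such as flavour and colour. The times are ordered, $0=\tau_0<\dots<\tau_n$.

A *tree-level generator* draws $y_0$ from the Born cross section $b_0$ and runs the veto algorithm. Trial times form a Poisson process of rate $\alpha g(\tau)$, where $g$ is a positive polynomial. We write $G(\tau)=\int_0^\tau g$. At each trial a new state $y$ is proposed with probability $\nu(dy|h_n,\tau)$, and accepted with probability
$$p=a(h_n,y)\,u(h_n,y;\alpha),\qquad 0\le a,\,p\le\tfrac12 . \tag{2.2}$$
Here $a$ is independent of $\alpha$. The factor $u$ contains the running of the coupling and parton densities, any other higher-order terms, and the cutoff.

Let $T$ be the time of the $M$-th trial, whether accepted or not. From then on a parton shower takes over. We write $\mathcal S_{h,T}[O]$ for the mean of an observable $O$ after showering the history $h$ from time $T$.

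The lowest-order emission rate and history density are
$$r(dy|h_n)=g(\tau)\,d\tau\,\nu(dy|h_n,\tau)\,a(h_n,y),\qquad b_n=b_0\prod_{i=1}^n r(dy_i|h_{i-1}). \tag{2.3}$$

We need a precise meaning for "at most logarithmically singular". A function $Z(h_n)$, which may depend on auxiliary random numbers, is called *tempered* if for every integer $\kappa\ge1$
$$\int_{\tau_n\le\tau}b_n\;\mathbb E|Z|^\kappa\le P_\kappa(\tau), \tag{2.4}$$
with $P_\kappa$ a polynomial independent of $\alpha$. We write $Z=\mathcal O_t(\alpha^j)$ if $Z/\alpha^j$ is tempered.

The integral of $r$ up to time $\tau$ is at most $G(\tau)$. Hence polynomials in $\tau_n$ are tempered, and a tempered function of $h_n$ is also tempered as a function of $h_{n+1}$. By Hölder's inequality, sums, products and means of tempered functions are tempered. So is
$$Y(h_{n+1})=\int_{\tau_n}^{\tau_{n+1}}r(dy'|h_n)\,Z(h_n,y'),$$
because
$$\int_{\tau_{n+1}\le\tau}b_{n+1}|Y|^\kappa\le G(\tau)^\kappa\int_{\tau_{n+1}\le\tau}b_{n+1}|Z|^\kappa. \tag{2.5}$$

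We make three assumptions. The first two follow, and the third is given in section 2.3.

**(A) The generator is exact at tree level.** For $n\le M$, the sum of $b_n$ over histories ending in $\Phi_n$ is $B_n\,d\Phi_n$. Moreover $u=\tilde u+\mathcal O_t(\alpha^{k+1})$, where $\tilde u=1+\sum_{j=1}^k\alpha^ju_j$ has tempered coefficients.

The cutoff is compatible with (A), since $\Theta(\tau>\tau_c)\le(\tau/\tau_c)^{k+1}=\mathcal O_t(\alpha^{k+1})$.

**(B) The observable is infrared safe, with power corrections.** The observable $O$ is bounded and flavour blind. Define $\delta_0O=O(\Phi_0)$ and $\delta_nO=O(\Phi_n)-O(\Phi_{n-1})$. For some $\gamma>0$ and all $n\le M$,
$$\int_{\tau_n>\tau}b_n\,|\delta_nO|\le c\,e^{-\gamma\tau},\qquad
\big|\mathcal S_{h_n,T}[O]-O(\Phi_n)\big|\le\alpha\,e^{-\gamma T}J(h_n), \tag{2.6}$$
where $J$ satisfies Eq. (2.4) for $\kappa=2$.

In words, radiation at the scale $v$ changes $O$ by a power of $v$, and the shower must emit in order to change it at all. The function $J$ allows for a weak singularity at the edges of a histogram bin.

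For any tempered $Z$ it follows that
$$\int b_n|Z\,\delta_nO|\le c,\qquad \int b_n|Z|\,J\,e^{-\gamma\tau_n}\le c . \tag{2.7}$$
To see this, apply the Cauchy–Schwarz inequality in each unit interval of $\tau_n$. Each interval contributes at most a polynomial times a decaying exponential, so the sum converges.

### 2.2 Tree-level improved simulation of vector boson production

Any shower with nested matrix element corrections satisfying (A) can serve as the starting point. Here we give an explicit generator for arbitrary $M$. It extends the two-step construction of Ref. [4], with unique histories as in sector showers [24].

Let $d(\Phi_n)$ be the smallest of the distances
$$d_i=p_{T,i},\qquad d_{ij}=\min(p_{T,i},p_{T,j})\,\Delta R_{ij}.$$
If the smallest is $d_i$, we remove parton $i$ with the initial-state map of Ref. [2], section 5. If it is $d_{ij}$, we combine the pair with the final-state map given there. Flavour is ignored. This defines a clustering $\Phi_{n+1}\to\Phi_n$ and a partition into sectors $s$,
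$$d\Phi_{n+1}=d\Phi_n\sum_s\Theta_s\,d\Phi^s_{\rm rad}.$$

The clustering is infrared safe at every order. As $d\to0$, the initial-state map applies a transverse boost of velocity at most $d/m_V$, which tends to the identity. The final-state map is used only if $\Delta R_{ij}\le1$, so that $m_{ij}^2\le cE_{\rm cm}d\to0$. In that limit it adds the two momenta and leaves the others alone.

Now let $\Phi_m$ degenerate, through any combination of soft and collinear limits, into a non-singular $\Phi_n$. While more than $n$ partons remain, $d$ tends to zero. Each of the first $m-n$ steps therefore leaves the limiting configuration unchanged, and together they return $\Phi_n$. Later steps are continuous away from ties between distances, which have measure zero.

We take the emission rate to be
$$r=\sum_s\Theta_s\,d\Phi_{\rm rad}^s\,\frac{B_{n+1}(\Phi_{n+1})}{B_n(\Phi_n)}\;\omega(d\tau_{n+1}). \tag{2.8}$$
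The probability distribution $\omega$ assigns a time to the emission. Let $\ell=\ln(E_{\rm cm}/d(\Phi_{n+1}))$. If $\ell>\tau_n$, the time is $\ell$. Otherwise the emission is unordered, and its time is uniform in $(\tau_n,\,2\tau_n+1)$. Flavours and colour flows are chosen in proportion to their tree-level weights at $\Phi_{n+1}$.

Since $\omega$ is normalised, the ratios in Eq. (2.3) telescope to $B_n$. The generator is thus exact at tree level, with no dead zones.

As in any veto algorithm, an overestimate is needed. We assume the usual eikonal one,
$$\sum_s\int\Theta_s\,d\Phi^s_{\rm rad}\,\frac{B_{n+1}}{B_n}\,\delta\big(\ell-\ell(\Phi_{n+1})\big)\le c\,(1+\ell). \tag{2.9}$$
This excludes zeros of the flavour-summed $B_n$ and unbounded ratios of parton luminosities.

The unordered emissions then have a total rate of at most $c(1+\tau_n)^2$, spread over an interval of length $1+\tau_n$. The full rate per unit time is therefore at most $c(1+\tau)$. For bounded $u$, a linear $g$ suffices for Eq. (2.2).

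The first step, $\Phi_0\to\Phi_1$, may be replaced by that of any shower with multiplicative NLO matching whose rate obeys the same bound. The telescoping is unaffected.

### 2.3 Higher-order cross sections for vector boson plus jet production

Let $\mathcal C$ denote the average over $\Phi_{n-1}$ at fixed $\Phi_n$, taken with the density $b_n$. For the generator of section 2.2 this is simply the clustering. For a shower with several histories it is a weighted sum of clusterings.

A function $f$ of $\Phi_n$ defines an observable $f^\uparrow$. It equals $\mathcal C^{m-n}f$ on states with $m\ge n$ partons, and zero on states with fewer. When $\mathcal C$ is infrared safe, the fixed-order cross section for this observable has the form
$$\sigma[f^\uparrow]=\alpha^n\int d\Phi_n\,B_n\,\big(1+\alpha K_n^{(1)}+\alpha^2K_n^{(2)}+\dots\big)\,f . \tag{2.10}$$
For $n\ge1$, the function $f$ must be suppressed in the singular regions.

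We write $K_n(\Phi_n)$ for the bracket truncated at order $\alpha^{k_n}$. At NLO, $B_nK_n$ is the POWHEG $\bar B$ function for the projection $\mathcal C$. The factor $K_0$ may also be resolved in the Born flavour, provided its flavour average is unchanged.

Set $f_0=O$ on $\Phi_0$, and $f_n=O-\mathcal CO$ on $\Phi_n$ for $n\ge1$. On an $m$-parton state the sum $\sum_{n\le m}\mathcal C^{m-n}f_n$ telescopes to $O$. Hence $O=\sum_nf_n^\uparrow$. By (A) and the definition of $\mathcal C$, we obtain, through order $\alpha^M$,
$$\sigma[O]=\sum_{n=0}^M\alpha^n\int b_n\,\big(1+\alpha K_n^{(1)}+\dots\big)\,\delta_nO . \tag{2.11}$$
This holds even when many histories lead to the same state, because $K_n$ depends only on the last configuration.

**(C) The fixed-order input has at most logarithmic singularities.** Equation (2.10) holds for the functions $f_n$. For $j\le k_n$ there are tempered random variables $\hat K_n^{(j)}$ with mean $K_n^{(j)}(\Phi_n)$.

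We write $\hat K_n=1+\sum_j\alpha^j\hat K_n^{(j)}$. These estimators may be negative and unbounded.

Assumption (C) expresses the usual power counting of a subtraction that is local in $\Phi_n$, such as FKS at NLO [2,25]. Let $z\in\mathbb R^D$ be logarithmic radiation variables, and let the tempered function $Z\ge0$ measure the largest logarithm in $\Phi_n$. Power counting bounds the subtracted integrand, divided by $B_n$, by a polynomial in $|z|+Z$ times $\min(1,e^{-\gamma(|z|-Z)})$. A single point drawn with density proportional to $(1+|z|)^{-D-1}$ then gives an estimator bounded by a polynomial in $Z$. We assume this power counting, and do not attempt to prove QCD factorisation at all orders.

### 2.4 Merging the multiplicities

Equation (2.11) suggests that the generator should pass through the history $h_n$ with density $\alpha^nb_nK_n$. The part of this density that has not radiated again by time $\tau$ is then $\alpha^nb_nN(\tau)$, with
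$$N(\tau)=K_n-\alpha\int_{\tau_n}^{\tau}r(dy'|h_n)\,K_{n+1}(y'). \tag{2.12}$$
The required emission rate is $\alpha rK_{n+1}/N$. It cannot be used as it stands, since its numerator and denominator can change sign and are known only through estimators.

We therefore use the expanded correction factor
$$X=\Big[\tilde u^{-1}K_{n+1}\sum_{j=0}^k(1-N)^j\Big]_k , \tag{2.13}$$
where $[\dots]_k$ is the Taylor polynomial in $\alpha$ of degree $k$. For NLO merging of any number of jets this is
$$X=1+\alpha\Big(K^{(1)}_{n+1}-K_n^{(1)}+\int_{\tau_n}^\tau r-u_1\Big). \tag{2.14}$$
For $n=0$, Eq. (2.14) has the form of Eqs. (20)–(22) of Campbell et al. [13].

As a check, consider independent emissions with integrated rate $\alpha R(\tau)$ and $u=1$. Before truncation $K_n=e^{-\alpha R(\tau_n)}$, so $N(\tau_{n+1})=K_{n+1}$ and $X=1$, as it should be.

To estimate $X$, we draw $\tau'\in(\tau_n,\tau)$ with density proportional to $g$, draw $y'$ from $\nu$, and form
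$$\hat D=1-\hat K_n+\alpha\,\big[G(\tau)-G(\tau_n)\big]\,a(h_n,y')\,\hat K_{n+1}(y'). \tag{2.15}$$
Its mean is $1-N$. Its coefficients are tempered, by the estimate (2.5) together with $a^\kappa\le a$.

With $k$ independent copies of $\hat D$ and a further independent $\hat K_{n+1}$, we define
$$\hat X=\Big[\tilde u^{-1}\hat K_{n+1}(y)\sum_{j=0}^k\hat D_1\cdots\hat D_j\Big]_k . \tag{2.16}$$
Independence gives $\mathbb E\hat X=X$, and by construction $\hat X-1=\mathcal O_t(\alpha)$.

Finally, we choose a number $\eta$ with
$$\alpha^{1-\epsilon}\le\eta\le\tfrac12 \tag{2.17}$$
for some fixed $0<\epsilon<1$. Let ${\rm cl}(x)$ be the point of $[1-\eta,1+\eta]$ nearest to $x$. Events are generated as follows.

1. Draw $y_0$ from $b_0$. Keep it with probability ${\rm cl}(\hat K_0)/(1+\eta)$, and otherwise start again.
2. Generate the next trial, as in the tree-level generator.
3. Evaluate $\hat X$ with fresh random numbers.
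4. Accept the trial with probability $p\;{\rm cl}(\hat X)$.
5. If fewer than $M$ trials have been made, counting rejected ones, return to step 2.
6. Shower the event from the time $T$ of the last trial.

All probabilities lie in $[0,1]$. Every event has the same weight, namely $(1+\eta)\int b_0$ divided by the number of Born points drawn.

Step 1 takes at most three attempts on average. The remaining steps call the estimators at most $M(2k+1)$ times, whatever the shower cutoff. They are unitary, so the total cross section and the underlying Born distribution are exactly independent of the higher multiplicities.

## 3 Fixed-order and all-order predictions

We write $\langle O\rangle$ for the cross section produced by this algorithm. The estimators are drawn afresh at each step, so only the means
$$W_0=\mathbb E\,{\rm cl}(\hat K_0),\qquad W=\mathbb E\,{\rm cl}(\hat X)$$
affect the distribution of events. Both lie in $[1-\eta,1+\eta]$.

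### 3.1 Comparison to fixed order

**Result 1.** *Assume (A)–(C), and let $O$ vanish on states with fewer than $n$ partons, where $0\le n\le M$. Then, at parton level,*
$$\langle O\rangle=\sigma^{{\rm N}^{k_n}{\rm LO}}[O]+\mathcal O\big(\alpha^{\,n+k_n+1}\big). \tag{3.1}$$

The proof has five steps.

*(i) Clipping does not affect the required orders.* For any integer $\kappa\ge1$,
$$|{\rm cl}(x)-x|\le|x-1|\,\Theta(|x-1|>\eta)\le|x-1|^{\kappa+1}/\eta^\kappa .$$
Since $\hat X-1=\mathcal O_t(\alpha)$, Eq. (2.17) gives $W-X=\mathcal O_t(\alpha^{1+\kappa\epsilon})$. The same argument applies to $\hat K_0$. Choosing $\kappa\ge k/\epsilon$, we find
$$W=X+\mathcal O_t(\alpha^{k+1}),\qquad W_0=K_0+\mathcal O_t(\alpha^{k+1}). \tag{3.2}$$

The actual emission rate is $\alpha r\lambda$, where $\lambda=uW$ is non-negative and tempered. By Eq. (2.13), $\tilde uXN-K_{n+1}$ is a polynomial in $\alpha$ with tempered coefficients and no terms of degree $k$ or less. Therefore
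$$e\equiv\lambda N-K_{n+1}=\mathcal O_t(\alpha^{k+1}). \tag{3.3}$$

*(ii) The Sudakov form factor reproduces $N$.* Define
$$\Delta_n(\tau)=\exp\Big(-\alpha\int_{\tau_n}^\tau r\lambda\Big).$$
Substitute $K_{n+1}=\lambda N-e$ in the derivative of Eq. (2.12). This gives a linear differential equation for $N$, with initial value $N(\tau_n)=K_n$. Its solution is
$$N(\tau)=K_n\Delta_n(\tau)+\alpha\int_{\tau_n}^\tau r(dy'|h_n)\,e(h_n,y')\,\frac{\Delta_n(\tau)}{\Delta_n(\tau')} . \tag{3.4}$$

Because $\lambda\ge0$, the ratio of form factors is at most one. By Eq. (2.5), the last term is then $\mathcal O_t(\alpha^{k+2})$. Multiplying by $\lambda$ and using Eq. (3.3) again,
$$K_n\,\Delta_n(\tau_{n+1})\,\lambda=K_{n+1}+\mathcal O_t(\alpha^{k+1}). \tag{3.5}$$
We have neither expanded the exponential nor divided by $N$. The estimate thus holds over all of phase space, including where the fixed-order cross sections are negative.

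*(iii) Histories have the required density.* Define $w_0=W_0$ and $w_{m+1}=w_m\Delta_m(\tau_{m+1})\lambda$. Equation (3.5) gives
$$w_{m+1}-K_{m+1}=(w_m-K_m)\,\Delta_m\lambda+\mathcal O_t(\alpha^{k+1}).$$
By induction,
$$w_m=K_m+\mathcal O_t(\alpha^{k+1}). \tag{3.6}$$

Along a history $h_m$, the integrated rate of rejected trials is
$$\mu=\alpha G(\tau_m)+\sum_{i<m}\ln\Delta_i(\tau_{i+1}),\qquad 0\le\mu\le\alpha G(\tau_m).$$
The density for reaching $h_m$ after exactly $j$ rejections is $\alpha^mb_mw_m\,e^{-\mu}\mu^j/j!$. The history is reached within the first $M$ trials if $j\le M-m$. Its density is therefore $\alpha^mb_mw_m\pi_m$, where
$$\pi_m=e^{-\mu}\sum_{j=0}^{M-m}\frac{\mu^j}{j!},\qquad 0\le1-\pi_m\le\big(\alpha G(\tau_m)\big)^{M-m+1}. \tag{3.7}$$

The value of $O$ before showering is the sum of $\delta_mO$ over the steps that have occurred. Using Eq. (2.7), its cross section is
$$\sum_{m=0}^M\alpha^m\int b_mw_m\pi_m\,\delta_mO=\sum_{m=0}^M\alpha^m\int b_mw_m\,\delta_mO+\mathcal O(\alpha^{M+1}). \tag{3.8}$$

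*(iv) The shower contributes only beyond order $\alpha^M$.* Suppose the shower receives the history $h_m$. If the last trial was accepted, then $T=\tau_m$ and the density is at most
$$\alpha^M\,b_mw_m\,G(\tau_m)^{M-m}.$$
If it was rejected, then $T>\tau_m$ and the density is at most
$$\alpha^M\,b_mw_m\,G(T)^{M-m-1}g(T)\,dT.$$
We multiply by the second bound in Eq. (2.6) and integrate over $T$. In both cases the result is at most $\alpha^{M+1}\int b_mw_mJP(\tau_m)e^{-\gamma\tau_m}$, for some polynomial $P$. By Eq. (2.7) this is $\mathcal O(\alpha^{M+1})$.

*(v) The two expansions agree.* For the observable in question, $\delta_mO=0$ when $m<n$. Equations (3.6) and (3.8), with step (iv), give
$$\langle O\rangle=\sum_{m=n}^M\alpha^m\int b_mK_m\,\delta_mO+\mathcal O(\alpha^{n+k+1})+\mathcal O(\alpha^{M+1}).$$
The $m$-th term agrees with that of Eq. (2.11) through order $\alpha^{m+k_m}$. By Eq. (2.1), each of $m+k_m$, $n+k$ and $M$ is at least $n+k_n$. This proves Eq. (3.1). ∎

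The proof shows why no resummation input is needed. In MiNLO, a mismatch of order $\alpha^2d\tau$ in the spectrum is integrated up to $\tau\sim\alpha^{-1/2}$, which leaves an error of order $\alpha^{3/2}$ [7]. Here every error in an emission density multiplies $\delta_mO$, and this cuts off the integral at $\tau\sim1$.

It also shows in what sense there is no merging scale. The choices of $g$ and $\eta$ affect higher orders, as a resummation scale does. They are absent from the coefficients in Eq. (3.1), even as power corrections. This holds for any fixed jet threshold, however small.

### 3.2 Comparison with the parton shower

We first compare the merged prediction with $\langle O\rangle_{\rm tree}$, that of the tree-level generator followed by the same shower.

**Result 2.** *For any coupling, any $0<\eta\le\frac12$, and any non-negative function $O$ of the event,*
$$(1-\eta)^{M+1}\langle O\rangle_{\rm tree}\le\langle O\rangle\le(1+\eta)^{M+1}\langle O\rangle_{\rm tree}. \tag{3.9}$$

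To prove this, record the Born point, the first $M$ trials with their outcomes, and the rest of the event. We compare the densities of this record in the two generators. The Born point contributes a ratio $W_0$, and each accepted trial a ratio $W$. Each rejected trial contributes
$$\frac{1-pW}{1-p}=1-\frac{p}{1-p}\,(W-1),$$
which lies in $[1-\eta,1+\eta]$ because $p\le\frac12$. All other conditional probabilities are identical. The ratio of densities is thus a product of $M+1$ numbers in this interval. Integrating against $O$ gives Eq. (3.9). ∎

This result does not use (A)–(C). It covers the boson's transverse momentum, non-global observables, multi-scale jet rates and hadron-level quantities alike.

Let $\Sigma$ be a cumulative cross section with a large logarithm $L$. In the all-order tests of Refs. [16,17], accuracy is defined by the relative error in $\Sigma$ as $\alpha\to0$. At fixed $\alpha L$, the error must be $o(1)$ for NLL accuracy and $o(\alpha)$ for NNLL. At fixed $\alpha L^2$, it must be $o(\sqrt\alpha)$ for next-to-double-logarithmic (NDL) accuracy and $o(\alpha)$ for NNDL.

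Take $\eta=\alpha^{1-\epsilon}$ with $\epsilon<\frac12$. Equation (3.9) then bounds the relative change by $\mathcal O(\alpha^{1-\epsilon})$, uniformly in $L$. Loop corrections of any order therefore preserve the NLL and NDL accuracy of the tree-level generator, for every observable for which it has them. The exponent cannot exceed one, since the NLO correction changes the total cross section at order $\alpha$.

It remains to include the tree-level corrections themselves. Take a Markovian shower that can be started from any state. Suppose that its emission rate, from states with at most one parton, is bounded by $c\alpha(1+\tau)$. We attach it to the generator of section 2.2, with bounded $u$ and with
$$g(\tau)=c_1(1+\tau)+c_2\tau^q,\qquad q\ge4,\qquad \beta\equiv\frac{q-1}{q+1}>\frac12 . \tag{3.10}$$
Here $q$ is an integer, $c_2>0$, and $c_1$ is large enough to overestimate both rates. Result 1 holds for this $g$ as for any other.

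Fix a generic Born point $y_0$ and an observable with $0\le O\le1$, which may depend on $\alpha$ through $L$. Let $\Sigma$ and $\Sigma_{\rm sh}$ be the merged and the plain shower predictions, normalised to the Born cross section. We require that
$$\Sigma_{\rm sh}\ge e^{-c/\alpha},\qquad \mathcal S_{h,T}[O]\le c\,\Sigma_{\rm sh}\quad\text{for }T\le\alpha^{-1/2}, \tag{3.11}$$
for all histories $h$ starting from $y_0$.

These conditions hold whenever $\Sigma_{\rm sh}$ has a non-zero limit. That covers cumulative distributions at fixed $\alpha L^2$, and single-logarithmic ones at fixed $\alpha L$.

They also hold for global vetoes at fixed $\alpha L$. By this we mean observables that accept the event with no emission and reject any event with an emission before a time $cL$. For these, $\Sigma_{\rm sh}$ is at least the probability of no emission down to the cutoff, which exceeds $e^{-c/\alpha}$. Furthermore, $\mathcal S_{h,T}[O]$ vanishes unless $h=y_0$, in which case it is at most $c\,e^{c\alpha(1+T)^2}\Sigma_{\rm sh}$.

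**Result 3.** *Under conditions (3.10) and (3.11),*
$$\Sigma/\Sigma_{\rm sh}=1+\mathcal O(\alpha^\beta). \tag{3.12}$$
*Suppose in addition that the shower has multiplicative NLO matching, and that its first emission and NLO Born coefficient are used for the first step. Then, for $k_0\ge1$ and $\eta=\sqrt\alpha$,*
$$\Sigma/\Sigma_{\rm sh}=1+\mathcal O(\alpha^{\beta+1/2}). \tag{3.13}$$

Since $\beta>\frac12$, Eq. (3.12) preserves NLL and NDL accuracy. Equation (3.13) preserves NNLL and NNDL accuracy.

For the proof, note that $\alpha G(T)$ is a sum of $M$ independent unit exponential variables. Hence
$$\mathbb E(1+T)^j=\mathcal O\big(\alpha^{-j/(q+1)}\big),\qquad
{\rm Prob}(T>\alpha^{-1/2})\le c\exp\big(-c\,\alpha^{-(q-1)/2}\big). \tag{3.14}$$

We run the two generators from $y_0$, using common trial times for their first two emissions. Let $\delta$ be the probability that their histories differ at time $T$. After $T$ they evolve in the same way. Apart from the Born weights, their predictions thus differ by at most
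$$\delta\,\sup_{h,\;T\le\alpha^{-1/2}}\mathcal S_{h,T}[O]\;+\;{\rm Prob}(T>\alpha^{-1/2}).$$
The first term is at most $c\,\delta\,\Sigma_{\rm sh}$. The second is smaller than $\Sigma_{\rm sh}$ by more than any power of $\alpha$, because $(q-1)/2>1$. It remains to bound $\delta$.

Consider $m=1$ or $2$ emissions among the first $M$ trials of either generator. The counting that led to Eq. (3.7) bounds their density in time by
$${\rm Prob}(T>\tau_m)\prod_{i\le m}c\alpha(1+\tau_i).$$
The probability of at least $m$ emissions up to time $T$ is therefore at most
$$\mathbb E\big[\big(c\alpha(1+T)^2\big)^m\big]=\mathcal O(\alpha^{m\beta}). \tag{3.15}$$
The histories agree if neither generator emits, so $\delta=\mathcal O(\alpha^\beta)$. The Born weights differ by $\mathcal O(\alpha)$. This proves Eq. (3.12).

In the NLO-matched case we also use common proposals and acceptance random numbers up to the first emission. A trial is then decided differently with probability at most $\eta p$. Summed over the first $M$ trials, this gives $\mathcal O(\eta\alpha^\beta)$. Failing such a disagreement, the histories can differ only through a second emission. Thus
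$$\delta=\mathcal O(\eta\alpha^\beta+\alpha^{2\beta})=\mathcal O(\alpha^{\beta+1/2}).$$
The Born weights now differ by $\mathcal O(\alpha^2)$, by the argument of step (i). This proves Eq. (3.13). ∎

Two qualifications are needed. First, Result 3 is purely asymptotic. It works by ending the corrected trials at $\tau\sim\alpha^{-1/(q+1)}$, which lies beyond any fixed scale but before the Sudakov peak. Only Result 2 gives an explicit bound at the physical coupling.

Second, both results bound the all-order sum. Reference [18] shows that an infrared mismatch between shower and matrix elements generates super-leading logarithms in individual coefficients of the expansion. Such terms can occur here beyond the matched order. We have bounded their total effect, but we have not removed them term by term.

## 4 Conclusions

We first set out to extend the merging of two NLO samples in Ref. [4] to any number of multiplicities and any orders. This is achieved by multiplying the acceptance probabilities of the first $M$ trials by a clipped estimate of Eq. (2.13). The generator has unit weights, a bounded number of loop evaluations per accepted Born point, and no merging scale. Its fixed-order accuracy follows from assumptions (A)–(C).

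Our second goal was to limit the effect on resummation. Because only finitely many decisions are altered, the loop corrections change every cross section by a bounded factor. That factor can be made to tend to one without any loss of fixed-order accuracy. With a faster-growing trial rate, the complete matching also retains a shower's asymptotic NLL or NNLL accuracy, for the observables satisfying Eq. (3.11).

The fixed-order result covers flavour-blind observables, and it excludes Born zeros that violate Eq. (2.9). Beyond NLO, the input calculations must be organised at fixed projected kinematics, which is a substantial task.

At the physical coupling, very large K-factors or noisy estimators will saturate the clipping. Averaging several estimates reduces the noise and leaves the proofs unchanged. How much averaging is needed, and how strongly predictions depend on $g$ and $\eta$, can only be settled by an implementation.
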